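\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\vec{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pp}[1]{\lfloor #1\rfloor}
\newcommand{\fp}[1]{\{ #1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Sensitive Distance Oracle for Large Batch Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sensitive distance oracle} preprocesses a directed graph with $n$ nodes and integer weights in $[-W,W]$, receives one batch of $f$ edge updates, and then answers distance queries. Van den Brand and Saranurak [FOCS'19] gave the first such oracle for arbitrary $f$. For $\mu\in[0,1]$, its preprocessing, update and query times are $\tO(Wn^{\omega+(3-\omega)\mu})$, $\tO(Wn^{2-\mu}f^2+Wnf^\omega)$ and $\tO(Wn^{2-\mu}f+Wnf^2)$. Their proof rests on the kernel basis decomposition of polynomial matrices.

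We give a short proof that assumes only textbook algebra and fast arithmetic. It also removes the trade-off: the three times become $\tO(Wn^\omega)$, $\tO(Wnf^\omega)$ and $\tO(Wnf^2)$, and the preprocessed graph takes $O(Wn^2\log n)$ bits. The idea is to split the inverse of the matrix of the graph into a fractional and a polynomial part. The first is described by two vectors, and the second by a telescoping sum with $O(\log n)$ terms.
\end{abstract}

\section{Introduction}

A \emph{sensitive distance oracle} goes through three phases. It first \emph{preprocesses} a directed graph $G$ on $n$ nodes whose edges have integer weights in $[-W,W]$. It is then \emph{updated} with one batch of $f$ edge insertions, deletions and weight changes. Finally, it answers \emph{queries} for distances in the updated graph. Negative cycles may be present both before and after the update.

\paragraph{Sensitive distance oracle.}
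The early oracles tolerate one failure \cite{DTCR08,BK09} or two \cite{DP09}, and that of Weimann and Yuster \cite{WY13} tolerates about $\log n/\log\log n$. Van den Brand and Saranurak lifted the restriction on $f$.

\begin{theorem}[{\cite[Theorem 1.1]{BS19}}]\label{thm:BS}
For every $\mu\in[0,1]$ there is a Monte Carlo sensitive distance oracle with preprocessing time $\tO(Wn^{\omega+(3-\omega)\mu})$, update time $\tO(Wn^{2-\mu}f^2+Wnf^\omega)$ and query time $\tO(Wn^{2-\mu}f+Wnf^2)$. It occupies $O(Wn^{2+\mu}\log n)$ bits, and the update adds $O(Wnf^2\log n)$ bits. A query returns the distance or reports a negative cycle.
\end{theorem}

Their proof opens up the kernel basis decomposition of \cite{JV05,ZLS15}. It therefore depends on the fast computation of minimal kernel bases \cite{ZLS12} and on bounds for their shifted degrees, and it also calls a fast algorithm for polynomial determinants. We give a proof that needs none of these. It has no trade-off parameter, and it attains the best value of every bound at once.

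\begin{theorem}\label{thm:main}
There is a Monte Carlo sensitive distance oracle with the following costs.
\begin{enumerate}
\item Preprocessing takes $\tO(Wn^\omega)$ time, and its result occupies $O(Wn^2\log n)$ bits.
\item A batch of $f$ edge updates takes $\tO(Wnf^\omega)$ time and adds $O(Wnf^2\log n)$ bits.
\item A query $(u,v)$ takes $\tO(Wnf^2)$ time. It reports that the updated graph has a negative cycle if there is one, and otherwise returns the distance from $u$ to $v$.
\end{enumerate}
\end{theorem}

Since $\omega\le3$, this implies Theorem~\ref{thm:BS} for every $\mu$. Monte Carlo means that, for a batch chosen independently of the random bits, all answers are correct with probability at least $1-n^{-\kappa}$, where $\kappa$ is any constant fixed in advance.

\subsection{Technical overview}

\paragraph{The algebraic problem.}
As in \cite{San05a,BS19}, we encode $G$ by a polynomial matrix $A$ of degree $d=O(W)$ whose adjoint reveals all distances. By the Woodbury identity, an update needs $f^2$ entries of $\adj(A)$ and a query needs $O(f)$ more. The whole difficulty is to provide these entries without writing down $\adj(A)$, which has about $dn^3$ coefficients.

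Loops of positive weight change no distance, so we are free to add random constants to the diagonal of $A$. It is thus enough to prove the following.

\begin{theorem}\label{thm:oracle}
Let $\F$ be a finite field and $d\ge1$. Let $A$ be obtained from any matrix in $\F[X]^{n\times n}$ of degree at most $d$ by adding $\diag(r_1,\dots,r_n)$ for random $r_i\in\F$. In $\tO(dn^\omega)$ operations we can build a data structure of $O(dn^2)$ field elements that returns $\det(A)$, or any entry of $\adj(A)$, in $\tO(dn)$ operations. The construction fails with probability $O(dn^3)/|\F|$.
\end{theorem}

\paragraph{Warm up: no negative weights.}
Division with remainder splits each entry of $A^{-1}$ into a polynomial part and a fractional part of negative degree. The fractional part is determined by $\adj(A)\bmod\det(A)$. All $2\times2$ minors of $\adj(A)$ vanish modulo $\det(A)$, so this matrix behaves like one of rank one: an entry equals its row sum times its column sum, divided by the sum of all entries. The random diagonal makes this division possible, and all the sums are found by solving two linear systems. If $G$ has no negative weights, then $A^{-1}$ has no polynomial part, and the oracle is already complete.

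\paragraph{Key technique: telescoping over random perturbations.}
In general, the polynomial part can have degree of order $dn$. Let $A_1=A$, and obtain $A_{k+1}$ from $A_k$ by adding $X^d$ times a random matrix of rank one. Each step raises the degree of the determinant by at least the degree of the current inverse. The determinant never has degree above $dn$, and it follows that $A_k^{-1}$ has degree below $dn/k$. Now write
\[
A^{-1}=(A_1^{-1}-A_2^{-1})+(A_2^{-1}-A_4^{-1})+(A_4^{-1}-A_8^{-1})+\cdots .
\]
The warm up gives the fractional part of each term $A_k^{-1}-A_{2k}^{-1}$. Its polynomial part can then be read from the first $dn/k$ coefficients of its power series. The term has rank at most $k$, so one entry costs $k$ products of polynomials of degree $dn/k$. This is $\tO(dn)$ for every $k$. Once $k>n$, no polynomial part remains.

\subsection{Comparison with previous works}

\paragraph{Previous sensitive distance oracles.}
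The plan of combining an adjoint oracle with the Woodbury identity is that of \cite{BS19}, and the encoding of distances is Sankowski's \cite{San05a}. What we replace is the adjoint oracle. The one in \cite{BS19} accepts every nonsingular matrix, which is more than the graph problem requires. In \cite{BS19} a second kernel basis decomposition is computed during the update. We avoid it by working with truncated power series, as is common since \cite{San05b}.

The closest later work is by Karczmarz and Sankowski \cite{KS23}, who represent a graph by a matrix with a single invariant factor and use its Frobenius form. For failures in unweighted graphs they obtain $\tO(n^\omega)$ preprocessing, $\tO(nf^{\omega-1})$ update and $\tO(nf)$ query time, a better dependence on $f$ than ours. Van den Brand, Karczmarz and Patel \cite{BKP26} reach the same bounds by a purely algebraic method. These results do not give Theorem~\ref{thm:BS}: weights in $[1,W]$ raise the preprocessing time to $\tO((Wn)^\omega)$, and negative weights are not covered. Our warm up is an analogue of the idea of \cite{KS23} for polynomial matrices.

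\paragraph{Previous matrix algorithms.}
Our ingredients come from symbolic computation. The rank-one description of the fractional part is the one-term case of Storjohann's outer product adjoint formula \cite{Sto15}. Random diagonal preconditioning, and reading a determinant off a denominator, go back to Wiedemann \cite{Wie86} and Pan \cite{Pan88}. Villard \cite{Vil00} and Eberly, Giesbrecht and Villard \cite{EGV00} use random low-rank perturbations to remove the largest invariant factors of a matrix, and Lemma~\ref{lem:degree} is a version of this for degrees. Linear systems are solved by Storjohann's high-order lifting \cite{Sto03}, and doubling the number of columns while halving the precision is familiar from Smith form algorithms \cite{Sto03,BLS20}. Our contribution is to combine these ideas into an oracle for single entries, through identities \eqref{eq:telescope} and \eqref{eq:level}. We prove each of them in the form that we need.

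\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and gives the reduction from graphs to matrices. Section~\ref{sec:oracle} builds the adjoint oracle, and Section~\ref{sec:distance} derives Theorem~\ref{thm:main}. Appendix~\ref{app:lifting} proves the known lemma on linear systems. Appendix~\ref{app:memory} saves a factor $\log n$ in memory, which Theorem~\ref{thm:BS} needs only at $\mu=0$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Complexity Measures}
Algebraic costs count operations in a finite field $\F$, and two $n\times n$ matrices are multiplied in $O(n^\omega)$ operations. Random field elements are uniform and independent. By the Schwartz--Zippel lemma, a nonzero polynomial of total degree $t$ vanishes at a random point with probability at most $t/|\F|$. We assume $W,f\ge1$.

\paragraph{Notation}
We write $\I$ for the identity matrix, $\vec e_i$ for the $i$th unit vector and $\one$ for the all-ones vector. The degree of a rational function is $\deg(p/q)=\deg p-\deg q$, with $\deg0=-\infty$. It is the leading exponent when $p/q$ is expanded in descending powers of $X$. The degree of a matrix is the largest degree of an entry.

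Every $\phi\in\F(X)$ is uniquely a sum $\pp\phi+\fp\phi$ of a polynomial $\pp\phi$ and a \emph{fractional part} $\fp\phi$ of negative degree, namely $\fp{p/q}=(p\bmod q)/q$. Both parts are $\F$-linear in $\phi$, and we apply them to matrices entrywise. If $q(0)\ne0$, then $\phi=p/q$ is also a power series in $X$, and $\phi\bmod X^t$ denotes its first $t$ terms.

\paragraph{Polynomial operations}
The following take $\tO(t)$ operations for polynomials of degree at most $t$ \cite{GG13}: multiplication, division with remainder, modular inversion, and Pad\'e approximation. The last one recovers coprime $p,q$ with $q(0)\neq0$, up to a common scalar, from $p/q\bmod X^{2t+1}$.

\paragraph{Polynomial Matrices}
Multiplying $n\times n$ matrices of degree $t$ takes $\tO(tn^\omega)$ operations. By Newton iteration, so does computing $A^{-1}\bmod X^t$ when $A(0)$ is invertible. If $\deg A\le d$, then $\det(A)$ has degree at most $dn$, and the adjoint $\adj(A)=\det(A)A^{-1}$ is a polynomial matrix of degree at most $d(n-1)$.

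We use the determinant lemma and the Woodbury identity. Over a commutative ring, let $A$ be invertible and $M=\I+V^\top A^{-1}U$. Then
\begin{equation}\label{eq:woodbury}
\det(A+UV^\top)=\det(A)\det(M),\qquad (A+UV^\top)^{-1}=A^{-1}-A^{-1}UM^{-1}V^\top A^{-1},
\end{equation}
the latter if $M$ is invertible. Linear systems are solved by repeated squaring, as Appendix~\ref{app:lifting} shows.

\begin{lemma}[High-order lifting \cite{Sto03}]\label{lem:lifting}
Let $A\in\F[X]^{n\times n}$ have degree at most $d$, where $d\geq 1$, and let $A(0)$ be invertible. Let $B\in\F[X]^{n\times k}$ have degree less than $d$. If $k\le n$ and $kt=O(dn)$, then $A^{-1}B\bmod X^t$ can be computed in $\tO(dn^\omega)$ operations.
\end{lemma}

\paragraph{Distances from polynomial matrices}
Choose random \emph{labels} $r_i,a_{i,j}\in\F$ for all nodes $i,j$, and let $h=W+1$. The \emph{matrix of $G$}, for edge set $E$ and weights $w_{i,j}$, is
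\begin{equation}\label{eq:matrix}
A=\diag(r_1,\dots,r_n)+X^h\,\I+\sum_{(i,j)\in E}a_{i,j}X^{h-w_{i,j}}\,\vec e_i\vec e_j^{\,\top}.
\end{equation}
It has degree at most $2W+1$, and $A(0)=\diag(r_1,\dots,r_n)$.

\begin{lemma}[after \cite{San05a}]\label{lem:reduction}
The following holds with probability $1-O(n^3)/|\F|$. The graph $G$ has a negative cycle if and only if $\deg\det(A)>hn$. If it has none, then $\dist(u,v)=h(n-1)-\deg\adj(A)_{u,v}$ for all $u,v$.
\end{lemma}

\begin{proof}
Add two loops to each node $i$, one of weight $0$ and label $1$, and one of weight $h$ and label $r_i$. Then $X^{-h}A$ is the adjacency matrix in which an edge of weight $w$ contributes its label times $X^{-w}$. By the Leibniz formula, $\det(X^{-h}A)$ is a sum over all cycle covers. Likewise, $\adj(X^{-h}A)_{u,v}$ is a sum over all simple paths from $u$ to $v$ together with a cycle cover of the other nodes. A subgraph of weight $w$ contributes $\pm X^{-w}$ times the product of its labels.

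Regard the $r_i$ and $a_{i,j}$ as variables. Within one sum, different subgraphs give different monomials, so nothing cancels. Hence the degree of a nonempty sum is minus the least weight of a subgraph, and this survives the random choice of labels except with probability $n/|\F|$. Any path or cycle can be completed by loops of weight $0$. So some cycle cover is negative exactly if $G$ has a negative cycle, and otherwise the least weight in the second sum is $\dist(u,v)$.
\end{proof}

\section{Adjoint Oracle}\label{sec:oracle}

In this section we prove Theorem~\ref{thm:oracle}. Throughout, $A\in\F[X]^{n\times n}$ has degree at most $d$. We treat the fractional part of $A^{-1}$ first and the polynomial part second.

\subsection{The Fractional Part}

\begin{definition}
Let $\Delta=\det(A)$, and let $\gamma=\one^{\,\top}\adj(A)\one$ be the sum of all entries of the adjoint. We call $A$ \emph{good} if $\Delta(0)\ne0$ and $\gcd(\Delta,\gamma)=1$.
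\end{definition}

\begin{lemma}\label{lem:fractional}
If $A$ is good, then in $\tO(dn^\omega)$ operations we can compute $\Delta$ and vectors $\alpha,\beta\in\F[X]^n$ of degree less than $dn$ such that $\fp{A^{-1}}=\fp{\alpha\beta^\top/\Delta}$. Any entry of $\fp{A^{-1}}$ then costs $\tO(dn)$ operations.
\end{lemma}

\begin{proof}
Let $\alpha=\adj(A)\one$ and $\eta=\adj(A)^\top\one$. For $U=[\vec e_j,\one]$ and $V=[\vec e_i,\one]$, taking the Schur complement gives
\[
\det\begin{pmatrix}A&U\\V^\top&0\end{pmatrix}=\Delta\det(V^\top A^{-1}U)=\gamma\,(A^{-1})_{i,j}-\alpha_i\eta_j/\Delta .
\]
The left side is a polynomial. Multiply by a polynomial $s$ with $s\gamma\equiv1\pmod\Delta$. Since $\Delta A^{-1}$ is polynomial, so is $(A^{-1})_{i,j}-s\alpha_i\eta_j/\Delta$. We can therefore take $\beta=s\eta\bmod\Delta$.

Lemma~\ref{lem:lifting} gives $A^{-1}\one$ and $(A^\top)^{-1}\one$ modulo $X^{2dn+1}$. The entries of $A^{-1}\one$ add up to $\gamma/\Delta$, a fraction in lowest terms. So Pad\'e approximation finds $\gamma$ and $\Delta$, the scalar being fixed by $\Delta(0)=\det A(0)$. Multiplying the two vectors by $\Delta$ gives $\alpha$ and $\eta$, and $\beta$ takes another $\tO(dn^2)$ operations.
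\end{proof}

\begin{lemma}\label{lem:good}
If $A$ is a fixed matrix plus $\diag(r_1,\dots,r_n)$ for random $r_i\in\F$, then $A$ is good with probability at least $1-3dn^2/|\F|$.
\end{lemma}

\begin{proof}
Regard $r=(r_1,\dots,r_n)$ as variables, so that $\Delta,\gamma\in\F[X,r]$. Their parts of highest total degree in $r$ are $\prod_ir_i$ and $\sum_i\prod_{j\ne i}r_j$, because an off-diagonal cofactor misses two of the $r_i$. These parts are coprime, as no $r_i$ divides the second. The highest part of a common divisor of $\Delta$ and $\gamma$ divides both, so every common divisor lies in $\F$.

Hence the resultant $\rho\in\F[r]$ of $\Delta$ and $\gamma$ with respect to $X$ is nonzero. It has degree at most $2dn^2$ and is an $\F[X,r]$-linear combination of $\Delta$ and $\gamma$. (If $\Delta$ does not involve $X$, take $\rho=\Delta$.) So $A$ is good unless the nonzero polynomial $\rho\cdot\Delta|_{X=0}$, of degree at most $3dn^2$, vanishes at the chosen point.
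\end{proof}

\subsection{The Polynomial Part}

Suppose that $A(0)$ is invertible. Choose random vectors $\vec b_k,\vec c_k\in\F^n$ and define
\[
A_1=A,\qquad A_{k+1}=A_k+X^d\,\vec b_k\vec c_k^{\,\top}\qquad(1\le k\le2n).
\]
Every $A_k$ has degree at most $d$, and it is nonsingular because $A_k(0)=A(0)$.

\begin{lemma}\label{lem:degree}
Let $\delta_k=\max(0,\,d+\deg A_k^{-1})$. With probability at least $1-4n/|\F|$, we have $\delta_k=\deg\det(A_{k+1})-\deg\det(A_k)$ for all $k\le2n$. In that case $\delta_1\ge\dots\ge\delta_{2n}$ and $\delta_1+\dots+\delta_{2n}\le dn$, and so
\[
\deg A_k^{-1}\le dn/k-d\qquad(1\le k\le2n).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:woodbury}, the ratio $\det(A_{k+1})/\det(A_k)$ equals $\sigma=1+X^d\,\vec c_k^{\,\top}A_k^{-1}\vec b_k$, which has degree at most $\delta_k$. Fix $A_k$ and expand $\sigma$ in descending powers of $X$. The coefficient of $X^{\delta_k}$ is a polynomial of degree at most $2$ in $\vec b_k,\vec c_k$. It is nonzero: if $\delta_k=0$ its constant term is $1$, and otherwise it is the bilinear form given by the leading coefficient of $A_k^{-1}$. So $\deg\sigma=\delta_k$ except with probability $2/|\F|$, which proves the first claim.

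The sum of the $\delta_k$ now telescopes to at most $\deg\det(A_{2n+1})\le dn$. Again by \eqref{eq:woodbury},
\[
A_{k+1}^{-1}=\bigl(\I-X^dA_k^{-1}\vec b_k\vec c_k^{\,\top}/\sigma\bigr)A_k^{-1}.
\]
The first factor has degree at most $0$, so $\delta_{k+1}\le\delta_k$. Therefore $k\delta_k\le dn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Each $A_k$ is $\diag(r_1,\dots,r_n)$ plus a matrix independent of the $r_i$. So, except with probability $O(dn^3)/|\F|$, all $A_k$ are good and the conclusion of Lemma~\ref{lem:degree} holds.

Let $k$ range over the powers of two $1,2,4,\ldots$ that are at most $n$. The $n\times k$ matrices $B_k=[\vec b_k,\dots,\vec b_{2k-1}]$ and $C_k=[\vec c_k,\dots,\vec c_{2k-1}]$ satisfy $A_{2k}-A_k=X^dB_kC_k^\top$, and hence
\begin{equation}\label{eq:H}
H_k:=A_k^{-1}-A_{2k}^{-1}=X^d\,(A_k^{-1}B_k)\,(C_k^\top A_{2k}^{-1}).
\end{equation}
The last $k$ has $2k>n$, so for it $\pp{A_{2k}^{-1}}=0$ by Lemma~\ref{lem:degree}. Telescoping gives
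\begin{equation}\label{eq:telescope}
A^{-1}=\fp{A^{-1}}+\sum_k\pp{H_k}.
\end{equation}
By the same lemma, $\pp{H_k}=H_k-\fp{H_k}$ has degree less than $t_k=\lceil dn/k\rceil$. Thus
\begin{equation}\label{eq:level}
\pp{H_k}=\bigl(H_k-\fp{A_k^{-1}}+\fp{A_{2k}^{-1}}\bigr)\bmod X^{t_k}.
\end{equation}

\paragraph{Preprocessing}
For each $k$, form $A_{2k}$ and apply Lemma~\ref{lem:fractional} to $A_k$ and $A_{2k}$. For $k=1$ this also yields $\det(A)$. Compute $A_k^{-1}B_k$ and $C_k^\top A_{2k}^{-1}$ modulo $X^{t_k}$ by Lemma~\ref{lem:lifting}, which applies since $kt_k\le2dn$. The total is $\tO(dn^\omega)$ operations.

\paragraph{Queries}
By \eqref{eq:H}, entry $(i,j)$ of $H_k\bmod X^{t_k}$ takes $k$ products of stored polynomials, or $\tO(kt_k)=\tO(dn)$ operations. Entry $(i,j)$ of each fractional part takes $\tO(dn)$ operations, including its expansion modulo $X^{t_k}$. So \eqref{eq:level} and \eqref{eq:telescope} give $(A^{-1})_{i,j}$, and with it $\adj(A)_{i,j}$, in $\tO(dn)$ operations.

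\paragraph{Memory}
We store $O(dn^2)$ field elements for each of the $O(\log n)$ values of $k$. This already suffices for Theorem~\ref{thm:BS} with any fixed $\mu>0$. Appendix~\ref{app:memory} reduces the total to $O(dn^2)$.
\end{proof}

\section{Sensitive Distance Oracle}\label{sec:distance}

It remains to combine the adjoint oracle with the Woodbury identity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W>n^2$, we store the graph and run Floyd--Warshall at each query, in $\tO(n^3)\le\tO(Wn)$ time. So let $W\le n^2$. Put $d=2W+1$, and let $\F=\Z_p$ for a sufficiently large prime $p=\Theta(n^{\kappa+5})$. A field element takes $O(\log n)$ bits, and a field operation takes $\tO(1)$ time.

\paragraph{Preprocessing}
Store the graph and all labels, and apply Theorem~\ref{thm:oracle} to the matrix $A$ in \eqref{eq:matrix}. From now on we compute in the ring $\F[X]/(X^{dn+1})$. This loses nothing, because the determinant and the adjoint entries that we want have degree at most $dn$. Except with probability $n/p$, all $r_i$ are nonzero, and then $A$ is invertible over this ring. A ring operation, or an entry of $A^{-1}$, costs $\tO(dn)$ time.

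\paragraph{Update}
Let $A'$ be the matrix of the updated graph, with the same labels. The $s$th update adds to some entry $(i_s,j_s)$ a polynomial $g_s$, which is divisible by $X$ since $h>W$. So $A'=A+UV^\top$, where the $s$th columns of $U$ and $V$ are $g_s\vec e_{i_s}$ and $\vec e_{j_s}$. We form $M=\I+V^\top A^{-1}U$ from $f^2$ entries of $A^{-1}$.

We compute $M^{-1}$ and $\det(M)$ by Strassen's block recursion \cite{Str69}, which recurses on the leading half of $M$ and on its Schur complement. As $M\equiv\I\pmod X$, both are again congruent to $\I$, so no pivoting is needed. The time is $\tO(dnf^\omega)$. We store the updates, $M^{-1}$ and $\det(A')=\det(A)\det(M)$, which are $O(dnf^2)$ field elements.

\paragraph{Query}
If $\deg\det(A')>hn$, we report a negative cycle. Otherwise we use \eqref{eq:woodbury} to compute
\[
\adj(A')_{u,v}=\det(A')\Bigl((A^{-1})_{u,v}-(\vec e_u^{\,\top}A^{-1}U)\,M^{-1}\,(V^\top A^{-1}\vec e_v)\Bigr)
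\]
and return $h(n-1)-\deg\adj(A')_{u,v}$. This takes $2f+1$ entries of $A^{-1}$ and $O(f^2)$ ring operations, so $\tO(dnf^2)$ time.

The updated graph is independent of the labels, so Lemma~\ref{lem:reduction} applies to $A'$. All answers are therefore correct, except with probability $O(dn^3)/p\le n^{-\kappa}$.
\end{proof}

\section{Open Problems}

For unweighted graphs, the update and query times of \cite{KS23,BKP26} are smaller than ours by a factor $f$. Can this factor be saved for weights in $[-W,W]$, with a linear dependence on $W$? It would also be good to have an equally short proof of Theorem~\ref{thm:oracle} for every nonsingular matrix, without the random diagonal. Finally, our oracle is randomized and does not report paths, so it leaves these two questions of \cite{BS19} unanswered.

\appendix

\section{Proof of Lemma~\ref{lem:lifting}}\label{app:lifting}

The proof squares residues as in \cite{PS12} and doubles the number of columns as in \cite{KG85,Sto03}.

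\begin{proof}
For a polynomial matrix $V$ with $n$ rows, define the polynomial matrix
\[
T_sV=\bigl(V-A\,(A^{-1}V\bmod X^s)\bigr)/X^s .
\]
Then $A^{-1}T_sV$ is the series $A^{-1}V$ with its first $s$ coefficients dropped and the others shifted down. In particular $T_{s+s'}=T_sT_{s'}$. If $\deg V<s+d$, then $\deg T_sV<d$. If $V$ has $O(n)$ columns and degree less than $2d$, then $T_dV$ can be computed from its definition in $\tO(dn^\omega)$ operations.

Let $\deg V<d$. In the identity
\[
A^{-1}V=(A^{-1}\bmod X^s)\,V+X^sA^{-1}(T_s\I)\,V
\]
the first summand has degree less than $s+d$. Dropping $s+d$ coefficients therefore gives $T_{s+d}V=T_d((T_s\I)V)$. With $R_j=T_{(2^j-1)d}\,\I$, this reads $T_{2^jd}V=T_d(R_jV)$. So $R_j$ and $K_j=[B,T_dB,\dots,T_{(2^j-1)d}B]$ satisfy
\[
R_0=\I,\quad K_0=B,\qquad R_{j+1}=T_d(R_j^2),\quad K_{j+1}=[K_j,\;T_d(R_jK_j)].
\]
Run this recursion until $2^jd\ge t$. There are $O(\log n)$ steps, and all matrices have $O(n)$ columns because $k\le n$ and $kt=O(dn)$. The blocks of $A^{-1}K_j\bmod X^d$ then list the first $2^jd$ coefficients of $A^{-1}B$.
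\end{proof}

\section{The Memory Bound in Theorem~\ref{thm:oracle}}\label{app:memory}

We keep \eqref{eq:telescope} and the vectors that describe $\fp{A^{-1}}$, but store each $\pp{H_k}$ more compactly.

\paragraph{What is stored}
Fix $k$ and write $\delta=\delta_k$. By Lemma~\ref{lem:degree}, we can read $\delta$ from $\det(A_k)$ and $\det(A_{k+1})$, which Lemma~\ref{lem:fractional} provides. The matrices
\[
Y=X^\delta A_k^{-1}B_k,\qquad Z=X^\delta C_k^\top A_{2k}^{-1}
\]
have degree at most $2\delta-d$. Hence $YZ-\pp Y\pp Z=\fp YZ+\pp Y\fp Z$ has degree less than $2\delta-d$. Since $H_k=X^{d-2\delta}YZ$, we get
\[
\pp{H_k}=\bigl\lfloor X^{d-2\delta}\pp Y\pp Z\bigr\rfloor .
\]
We store only $\pp Y$ and $\pp Z$, and use this identity in place of \eqref{eq:level}. An entry still costs $\tO(dn)$ operations, as $k\delta\le dn$. The two matrices have at most $4nk\delta_k$ coefficients. Monotonicity gives $k\delta_k\le2\sum_{k/2<j\le k}\delta_j$, so the total over all powers of two $k$ is at most $8n\sum_j\delta_j\le8dn^2$.

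\paragraph{How it is computed}
We describe $\pp Y$, and $\pp Z$ follows by transposition. The matrix $Q=A_k\fp Y=X^\delta B_k-A_k\pp Y$ has degree less than $d$ by the first expression, and is polynomial by the second. Moreover,
\[
\pp Y=X^\delta A_k^{-1}B_k-A_k^{-1}Q
\]
has degree less than $2dn/k$. So Lemma~\ref{lem:lifting} gives $\pp Y$ once we know $Q$.

To find $Q$ we cut long polynomials into blocks, as in the submatrix queries of \cite{KS23}. Take $\alpha,\beta,\Delta$ from Lemma~\ref{lem:fractional} for $A_k$. Then $\fp Y=\fp{\alpha\psi}$ for the row vector $\psi=X^\delta\beta^\top B_k/\Delta$. Write $\alpha=\sum_{s=0}^{n-1}X^{sd}\alpha^{(s)}$ with polynomial vectors $\alpha^{(s)}$ of degree less than $d$. Let $S$ be the $n\times n$ matrix with columns $\alpha^{(s)}$, and let $\Psi$ be the $n\times k$ matrix with rows $\fp{X^{sd}\psi}$. Then $\fp Y=\fp{S\Psi}$, and so
\[
Q=\bigl\lfloor A_k\fp{S\Psi}\bigr\rfloor .
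\]
Expand $\Psi$ in descending powers of $X$. Terms of degree below $-2d$ do not affect this expression, so we drop them. The remaining coefficients can be read from $\pp{X^{dn+d}\psi}$. That vector takes one product of a $dn\times n$ and an $n\times k$ matrix over $\F$ to form $\beta^\top B_k$, and then $k$ divisions of polynomials of degree $O(dn)$. Two products of matrices of degree $O(d)$ now give $Q$. The total is $\tO(dn^\omega)$ operations. \qed

\end{document}
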